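\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\dbar}{{d{\hskip-1pt\bar{}}\hskip1pt}}

\begin{document}

\title{The spectral function of a first order system\\ via powers of the operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chervova, Downes and Vassiliev which
recognises the massless Dirac operator on a closed 3-manifold by its
subprincipal symbol and the second asymptotic coefficient of its spectral
function. The hard part of that theorem is the formula for this coefficient,
and we derive it for a general first order elliptic system $A$. The geometric
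optics expansion of $e^{-itA}$ expresses the coefficient through two unknown
real functions for each eigenvalue of the principal symbol. Differentiating the
same expansion at $t=0$ gives the symbols of $A,A^2,A^3,\ldots$, so the unknown
functions can be found from the Leibniz rule. The argument also allows
eigenvalues of constant multiplicity.
\end{abstract}

\tableofcontents

\section{Main results}

Our goal is a short proof of the spectral characterisation of the massless
Dirac operator \cite[Theorem 1.1]{CDV} and of the two-term asymptotic formula
on which it rests. Two observations make this possible.
\begin{itemize}
\item
The second asymptotic coefficient is determined, separately at each point of
the cotangent bundle, by the symbols of the positive integer powers of the
operator. We need to know that the transport equations for the propagator are
solvable, but we do not need to compute their solutions. Nor do we need the
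resolvent, the heat kernel or complex powers.
\item
The coefficient is real and is a trace, so terms that are imaginary or
trace-free can be discarded.
\end{itemize}
Earlier proofs, and what we borrow from them, are discussed in
Section~\ref{review}.

Let $M$ be a connected closed manifold of dimension $n\ge2$. Let $A$ be a
symmetric elliptic classical pseudodifferential operator of order one on
$m$-columns of half-densities over $M$, with local symbol $A_1+A_0+\ldots$.
Both the principal symbol $A_1(x,\xi)$ and the subprincipal symbol
\[
A_\sub:=A_0+\frac i2(A_1)_{x^\alpha\xi_\alpha}
\]
are Hermitian. Subscripts $x^\alpha$ and $\xi_\alpha$ denote partial
derivatives, and repeated Greek indices are summed.

We assume that the distinct eigenvalues $h_j(x,\xi)$ of $A_1$ have constant
multiplicities $m_j$ for $\xi\ne0$; in \cite{CDV} all the $m_j$ equal one. The
index $j$ is chosen to have the sign of $h_j$, and $P_j$ is the orthogonal
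projection onto the corresponding eigenspace. Put
\begin{equation}
\label{c}
c_{jl}:=\im\tr\bigl(P_j\,(A_1)_{\xi_\alpha}P_l\,(A_1)_{x^\alpha}\bigr).
\end{equation}
Taking the adjoint under the trace shows that $c_{lj}=-c_{jl}$. In particular,
$c_{jj}=0$.

Let $\lambda_k$ and $v_k$ be the eigenvalues and orthonormal eigenfunctions of
$A$. The \emph{spectral function} and the \emph{counting function} are
\[
e(\lambda,x,x):=\sum_{0<\lambda_k<\lambda}\|v_k(x)\|^2,
\qquad
N(\lambda):=\int_Me(\lambda,x,x)\,dx.
\]
We write $\hat\rho(t):=\int e^{-it\lambda}\rho(\lambda)\,d\lambda$ and
$\dbar\xi:=(2\pi)^{-n}d\xi$.

\medskip

\textbf{Result 1: the second asymptotic coefficient.}

\begin{theorem}
\label{asymptotics}
There is a $\delta>0$ with the following property. If
$\hat\rho\in C_0^\infty(-\delta,\delta)$, $\hat\rho(0)=1$ and $\hat\rho'(0)=0$,
then, as $\lambda\to+\infty$ and uniformly in $x\in M$,
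\begin{equation}
\label{mollified}
\int e(\lambda-\mu,x,x)\,\rho(\mu)\,d\mu
=a(x)\,\lambda^n+b(x)\,\lambda^{n-1}+
\begin{cases}
O(\lambda^{n-2}),&n\ge3,\\
O(\ln\lambda),&n=2,
\end{cases}
\end{equation}
where $a(x)=\sum_{j>0}m_j\int_{h_j<1}\dbar\xi$ and
\begin{equation}
\label{b}
b(x)=-n\sum_{j>0}\ \int\limits_{h_j<1}
\biggl(\tr(P_jA_\sub)+\sum_{l\ne j}
\Bigl[\frac{c_{jl}}{h_j-h_l}
+\frac{2h_j}{n-1}\,\frac{c_{jl}}{(h_j-h_l)^2}\Bigr]\biggr)\dbar\xi\,.
\end{equation}
The index $l$ takes values of both signs.
\end{theorem}

For simple eigenvalues (\ref{b}) is the formula of \cite{CDV} in different
notation, see Appendix~\ref{dictionary}.

\medskip

\textbf{Result 2: the massless Dirac operator.}
Suppose now that
\begin{equation}
\label{special}
m=2,\qquad n=3,\qquad\tr A_1=0,\qquad A\ \text{is differential}.
\end{equation}
Then $A_1=\sigma^\alpha(x)\,\xi_\alpha$, where the $\sigma^\alpha$ are
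trace-free Hermitian matrices. Their components with respect to the standard
Pauli matrices form three real vector fields, which are linearly independent by
ellipticity. So $A_1$ is the same thing as a frame on $M$. This frame is
orthonormal for the Riemannian metric
$g^{\alpha\beta}:=\frac12\tr(\sigma^\alpha\sigma^\beta)$, which we use to lower
indices. Let $\Gamma^\beta_{\alpha\gamma}$ be the Christoffel symbols of $g$,
and put $G:=\det g_{\alpha\beta}$ and
$\partial_\alpha:=\partial/\partial x^\alpha$. The \emph{massless Dirac
operator on half-densities} associated with the frame is
\begin{equation}
\label{W}
W:=-iG^{1/4}\sigma^\alpha
\Bigl(\partial_\alpha+\frac14\sigma_\beta S_\alpha^\beta\Bigr)G^{-1/4},
\qquad
S_\alpha^\beta:=\partial_\alpha\sigma^\beta+\Gamma^\beta_{\alpha\gamma}\sigma^\gamma.
\end{equation}
It is the only massless Dirac operator on half-densities whose principal symbol
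is $A_1$.

\begin{theorem}[Chervova, Downes and Vassiliev]
\label{main}
Under assumptions (\ref{special}) the following statements are equivalent.
\begin{itemize}
\item[(i)]
$A$ is a massless Dirac operator on half-densities.
\item[(ii)]
For all $x\in M$ the matrix $A_\sub(x)$ is a multiple of the identity and
$b(x)=0$.
\end{itemize}
\end{theorem}

We make three remarks.
\begin{itemize}
\item
As in \cite{CDV}, Theorem~\ref{main} involves no hypothesis on geodesics,
because $b(x)$ is defined by (\ref{mollified}). Whenever $e(\lambda,x,x)$
itself has a two-term expansion, convolution with $\rho$ shows that its second
coefficient is this $b(x)$.
\item
Both theorems are proved in Sections~\ref{propagator}--\ref{dirac}. We use
only standard facts about pseudodifferential operators and Hamilton--Jacobi
equations. The new step is in Section~\ref{powers}.
\item
Section~\ref{unmollified} removes the mollifier under the usual dynamical
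conditions and is not needed for Theorem~\ref{main}. The long-time principal
symbol of the propagator and the interpretation of $b(x)$ through torsion,
both found in \cite{CDV}, play no role here and are not rederived.
\end{itemize}

\section{The propagator for small times}
\label{propagator}

This section recalls the classical construction of Lax \cite{Lax}. Put
$U(t):=e^{-itA}$ and $D:=-i\partial$. Fix a coordinate chart and a smooth
cut-off $\chi$ compactly supported in it, and let
$w_\xi(x):=\chi(x)\,e^{ix\cdot\xi}I$, where $I$ is the $m\times m$ identity
matrix. For small $t$ and for $x$ near $\operatorname{supp}\chi$, let
$\varphi_j(t,x,\xi)$ be the solution of
\[
\partial_t\varphi_j+h_j(x,\partial_x\varphi_j)=0,
\qquad\varphi_j|_{t=0}=x\cdot\xi.
\]
It is real and positively homogeneous in $\xi$ of degree one.

\begin{lemma}
\label{Lax}
There are a $\delta>0$ and classical matrix symbols
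$u_j(t,x,\xi)\sim u_{j,0}+u_{j,-1}+\ldots$, supported near
$\operatorname{supp}\chi$ and vanishing for $|\xi|\le1$, such that
$u_{j,0}|_{t=0}=\chi P_j$ and
\[
U(t)\,w_\xi=\sum_je^{i\varphi_j}u_j+O(|\xi|^{-\infty}).
\]
The remainder estimate holds with all derivatives in $t$ and $x$, uniformly on
$[-\delta,\delta]\times M$.
\end{lemma}

\emph{Proof\ }
The standard expansion for the action of a pseudodifferential operator on an
oscillating function \cite[Theorem 18.1]{Shubin} gives, for a symbol $u$,
\begin{equation}
\label{action}
e^{-i\varphi_j}(D_t+A)(e^{i\varphi_j}u)\sim(A_1-h_j)u+L_ju+\ldots,
\qquad
L_j=D_t+(A_1)_{\xi_\alpha}D_{x^\alpha}+B_j.
\end{equation}
Here functions on $T^*M$ are evaluated at $(x,\partial_x\varphi_j)$, the
matrix-function $B_j$ has degree zero, and the dots stand for differential
operators in $x$ which lower the degree by $1,2,\ldots$. Away from the support
of $u$ the function $A(e^{i\varphi_j}u)$ is $O(|\xi|^{-\infty})$. We therefore
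require $(I-P_j)u_{j,0}=0$ and, for $r\ge0$,
\begin{equation}
\label{transport}
(A_1-h_j)u_{j,-r-1}+L_ju_{j,-r}=F_{j,r},
\end{equation}
where $F_{j,r}$ involves only components of $u_j$ of degree greater than $-r$.

Suppose that these components and $(I-P_j)u_{j,-r}$ are known for all $j$.
Multiply (\ref{transport}) by $P_j$ on the left. Since
$P_j(A_1)_{\xi_\alpha}P_j=(h_j)_{\xi_\alpha}P_j$, the result is a linear
ordinary differential equation for $P_ju_{j,-r}$ along the rays of $h_j$. We
solve it with the initial condition
\[
P_ju_{j,-r}=P_j\Bigl(\delta_{r0}\,\chi I-\sum_l(I-P_l)u_{l,-r}\Bigr)
\quad\text{at}\quad t=0,
\]
which ensures that $\sum_ju_{j,-r}=\delta_{r0}\,\chi I$ at $t=0$. The remaining
part of (\ref{transport}) determines $(I-P_j)u_{j,-r-1}$, because $A_1-h_j$ is
invertible on the range of $I-P_j$. All supports stay on rays issuing from
$\operatorname{supp}\chi$.

After asymptotic summation, $\sum_je^{i\varphi_j}u_j$ solves the Cauchy problem
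for $D_t+A$ with data $w_\xi$ up to errors $O(|\xi|^{-\infty})$. The operators
$U(t)$ are uniformly bounded on each Sobolev space, so Duhamel's formula
completes the proof.~$\square$

\medskip

Fix a point $y$ near which $\chi=1$. Write
$\varphi_j(t,y,\xi)=y\cdot\xi-t\theta_j(t,\xi)$ and
$f_j(t,\xi):=\tr u_j(t,y,\xi)$. Then
\begin{equation}
\label{key}
e^{-iy\cdot\xi}\,\tr\bigl(U(t)w_\xi\bigr)(y)
=\sum_je^{-it\theta_j(t,\xi)}f_j(t,\xi)+O(|\xi|^{-\infty}),
\end{equation}
with $\theta_j(0,\xi)=h_j(y,\xi)$ and $f_{j,0}(0,\xi)=m_j$. We decrease
$\delta$ so that neither $\theta_j$ nor $\partial_t(t\theta_j)$ vanishes for
$|t|\le\delta$ and $\xi\ne0$. With a dot denoting $\partial_t$, put
\[
p_j(\xi):=\re\bigl(i\dot f_{j,0}(0,\xi)\bigr),
\qquad
q_j(\xi):=\re f_{j,-1}(0,\xi).
\]
We will use (\ref{key}) twice. Integrating it expresses $b(y)$ through $p_j$
and $q_j$. Differentiating it determines $p_j$ and $q_j$.

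\section{Mollified spectral asymptotics}
\label{integrate}

\begin{lemma}
\label{Fourier}
For $\rho$ as in Theorem~\ref{asymptotics} we have, as $\lambda\to+\infty$ and
locally uniformly in $y$,
\begin{equation}
\label{density}
\sum_k\rho(\lambda-\lambda_k)\|v_k(y)\|^2
=n\,a(y)\,\lambda^{n-1}+(n-1)\,b(y)\,\lambda^{n-2}+O(\lambda^{n-3}),
\end{equation}
where $a(y)$ is as in Theorem~\ref{asymptotics} and
\begin{equation}
\label{bpq}
b(y)=-n\sum_{j>0}\ \int\limits_{h_j<1}
\Bigl(p_j-\frac{h_jq_j}{n-1}\Bigr)\dbar\xi\,.
\end{equation}
\end{lemma}

\emph{Proof\ }
The left-hand side of (\ref{density}) is the trace at $(y,y)$ of the smooth
kernel of $\rho(\lambda-A)=(2\pi)^{-1}\int e^{it\lambda}\hat\rho(t)U(t)\,dt$.
By Fourier inversion it is obtained by integrating (\ref{key}) against
$(2\pi)^{-1}e^{it\lambda}\hat\rho(t)\,dt\,\dbar\xi$. The remainder in
(\ref{key}) contributes $O(\lambda^{-\infty})$.

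Let $\Sigma_j:=\{\omega:|h_j(y,\omega)|=1\}$, with the measure $d\omega$ for
which $\dbar\xi=s^{n-1}ds\,d\omega$ when $\xi=s\omega$. In the $j$th term take
$\mu=\theta_j(t,\xi)$ as the radial variable. As usual for oscillatory
integrals, this is justified by approximating $f_j$ by symbols compactly
supported in $\xi$. We get
\[
\sum_j\int e^{-it\theta_j}f_j\,\dbar\xi=\int e^{-it\mu}F(t,\mu)\,d\mu,
\]
where $F$ is a symbol of order $n-1$ in $\mu$, and for $\mu>0$
\begin{equation}
\label{F}
F(t,\mu)=\mu^{n-1}\sum_{j>0}\int_{\Sigma_j}
f_j\Bigl(t,\frac{\mu\,\omega}{\theta_j(t,\omega)}\Bigr)\,
\theta_j(t,\omega)^{-n}\,d\omega.
\end{equation}
Put $H(s,\mu):=(2\pi)^{-1}\int e^{its}\hat\rho(t)F(t,\mu)\,dt$. This is a
symbol of order $n-1$ in $\mu$, rapidly decreasing in $s$. Modulo
$O(\lambda^{-\infty})$ the sum in (\ref{density}) equals
$\int H(s,\lambda-s)\,ds$. Taylor's formula in the second argument, together
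with $\hat\rho(0)=1$ and $\hat\rho'(0)=0$, gives
\[
\int H(s,\lambda-s)\,ds
=F(0,\lambda)-i\,\partial_\mu\dot F(0,\lambda)+O(\lambda^{n-3}).
\]
By (\ref{F}), the coefficient of $\lambda^{n-1}$ here is
$\sum_{j>0}m_j\int_{\Sigma_j}d\omega$, and that of $\lambda^{n-2}$ is
\[
\sum_{j>0}\int_{\Sigma_j}
\Bigl(f_{j,-1}-i(n-1)\bigl(\dot f_{j,0}-n\,m_j\dot\theta_j\bigr)\Bigr)
\Big|_{t=0}\,d\omega.
\]
The last expression does not depend on $\rho$, and the sum in (\ref{density})
is real when $\rho$ is real. So this expression equals its real part, which is
$\sum_{j>0}\int_{\Sigma_j}(q_j-(n-1)p_j)\,d\omega$. Finally,
$q_j=h_jq_j$ on $\Sigma_j$, and
$\int_{\Sigma_j}(\,\cdot\,)\,d\omega=n\int_{h_j<1}(\,\cdot\,)\,\dbar\xi$ for
functions of degree zero.~$\square$

\medskip

The $\lambda$-derivative of the left-hand side of (\ref{mollified}) is the sum
in (\ref{density}) restricted to $\lambda_k>0$. By elliptic regularity
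$\sum_{|\lambda_k|<\lambda}\|v_k(y)\|^2$ grows at most polynomially, uniformly
in $y$. Hence the restricted sum is $O(|\lambda|^{-\infty})$ as
$\lambda\to-\infty$, and it differs from the full sum by $O(\lambda^{-\infty})$
as $\lambda\to+\infty$. Integrating in $\lambda$ and covering $M$ by finitely
many charts, we obtain (\ref{mollified}) with $b$ given by (\ref{bpq}).

\section{Proof of formula (\ref{b})}
\label{powers}

Substituting the following lemma into (\ref{bpq}) gives (\ref{b}) and completes
the proof of Theorem~\ref{asymptotics}.

\begin{lemma}
\label{moments}
At every point $(y,\xi)$ with $\xi\ne0$,
\begin{equation}
\label{pq}
p_j=\tr(P_jA_\sub)+\sum_{l\ne j}\frac{c_{jl}}{h_j-h_l}\,,
\qquad
q_j=-2\sum_{l\ne j}\frac{c_{jl}}{(h_j-h_l)^2}\,.
\end{equation}
\end{lemma}

\emph{Proof\ }
Apply $(i\partial_t)^k$ to (\ref{key}), $k=0,1,2,\ldots$, and set $t=0$. Modulo
$O(|\xi|^{-\infty})$ the left-hand side becomes the trace of the full symbol of
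$A^k$ at $(y,\xi)$. Let $R_k$ be the real part of its component of degree
$k-1$. We compute $R_k$ from each side of (\ref{key}).

On the right, $t\theta_j=th_j+t^2\dot\theta_j(0,\xi)+O(t^3)$, so the component
of degree $k-1$ is
\[
\sum_j\bigl(h_j^k\,f_{j,-1}+ik\,h_j^{k-1}\dot f_{j,0}
+ik(k-1)\,h_j^{k-2}\,m_j\dot\theta_j\bigr)\big|_{t=0}\,.
\]
The third term is imaginary. Hence
\begin{equation}
\label{right}
R_k=\sum_j\bigl(q_j\,h_j^k+p_j\,k\,h_j^{k-1}\bigr).
\end{equation}

On the left, the Leibniz rule for the symbol of a product shows that the
component of degree $k-1$ of the symbol of $A^k$ is
\[
\sum_{r+s=k-1}A_1^r\,A_0\,A_1^s
-i\sum_{r+s+u=k-2}A_1^r\,(A_1)_{\xi_\alpha}A_1^s\,(A_1)_{x^\alpha}A_1^u\,,
\]
with $r,s,u$ nonnegative integers. Insert $A_1^r=\sum_jh_j^rP_j$ and take the
real part of the trace. As $A_\sub$ is the Hermitian part of $A_0$ and
$c_{jj}=0$, we get
\[
R_k=\sum_jk\,h_j^{k-1}\tr(P_jA_\sub)
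+\sum_j\sum_{l\ne j}c_{jl}\sum_{r+s+u=k-2}h_j^{r+u}h_l^s\,.
\]
The innermost sum is the derivative of $(h_j^k-h_l^k)/(h_j-h_l)$ with respect
to $h_j$, that is,
\[
\frac{k\,h_j^{k-1}}{h_j-h_l}-\frac{h_j^k-h_l^k}{(h_j-h_l)^2}\,.
\]
Interchange $j$ and $l$ in the term containing $h_l^k$ and use
$c_{lj}=-c_{jl}$. The result is (\ref{right}) with $p_j$ and $q_j$ replaced by
the right-hand sides of (\ref{pq}).

Consequently, the two sets of coefficients give the same value of
$\sum_j(q_j\,\pi(h_j)+p_j\,\pi'(h_j))$ for every polynomial $\pi$. The values
of $\pi$ and $\pi'$ at the distinct points $h_j$ can be prescribed arbitrarily,
so the two sets coincide.~$\square$

\section{Proof of Theorem \ref{main}}
\label{dirac}

For trace-free Hermitian $2\times2$ matrices put $X\cdot Y:=\frac12\tr(XY)$,
which is real. The multiplication table of the Pauli matrices shows that
$\tr(XYZ)$ is imaginary and totally antisymmetric, and that
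\begin{equation}
\label{Pauli}
XYZ=\tfrac12\tr(XYZ)\,I+(X\cdot Y)Z-(X\cdot Z)Y+(Y\cdot Z)X.
\end{equation}
We will express both $b$ and $W_\sub$ through the real function
\[
\kappa:=-i\tr\bigl(\sigma_\beta\,\sigma^\alpha\,\partial_\alpha\sigma^\beta\bigr).
\]

\subsection{Part 1: the second asymptotic coefficient}

The eigenvalues of $A_1$ are $h_{\pm1}=\pm h$, where
$h:=(g^{\alpha\beta}\xi_\alpha\xi_\beta)^{1/2}$, and
$P_{\pm1}=\frac12(I\pm A_1/h)$. Since $c_{1,1}=0$, we may replace $P_{-1}$ by
$I$ in the definition of $c_{1,-1}$. This gives
\[
c_{1,-1}=\im\tr\bigl(P_1\,\sigma^\alpha\,\partial_\alpha A_1\bigr)
=\frac{\xi_\beta\xi_\gamma}{2h}\,
\im\tr\bigl(\sigma^\beta\sigma^\alpha\,\partial_\alpha\sigma^\gamma\bigr).
\]
The integrand in (\ref{b}) is $\tr(P_1A_\sub)+3c_{1,-1}/(4h)$, and $A_\sub$
does not depend on $\xi$. The ellipsoid $h<1$ has $\dbar\xi$-measure
$\sqrt G/(6\pi^2)$. The mean values of $P_1$ and $\xi_\beta\xi_\gamma/h^2$ over
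it are $I/2$ and $g_{\beta\gamma}/3$. Therefore
\begin{equation}
\label{bDirac}
b=-\frac{\sqrt G}{2\pi^2}\Bigl(\frac12\tr A_\sub+\frac\kappa8\Bigr)
=-\frac{\sqrt G}{4\pi^2}\,\tr\Bigl(A_\sub+\frac\kappa8\,I\Bigr).
\end{equation}

\subsection{Part 2: the subprincipal symbol of $W$}

Covariant differentiation of $\sigma^\beta\cdot\sigma^\gamma=g^{\beta\gamma}$
gives $S_\alpha^\beta\cdot\sigma^\gamma=-\sigma^\beta\cdot S_\alpha^\gamma$.
Hence
\[
\sigma_\beta\cdot S_\alpha^\beta=0,
\qquad
-(\sigma^\alpha\cdot S_\alpha^\beta)\,\sigma_\beta
=(S_\alpha^\alpha\cdot\sigma^\beta)\,\sigma_\beta=S_\alpha^\alpha\,.
\]
Moreover, $\tr(\sigma^\alpha\sigma_\beta S_\alpha^\beta)=-i\kappa$: the
Christoffel symbols drop out because they are symmetric in $\alpha$ and
$\gamma$. So (\ref{Pauli}) and
$\Gamma^\alpha_{\alpha\gamma}=\frac12\partial_\gamma\ln G$ give
\[
\sigma^\alpha\sigma_\beta S_\alpha^\beta
=-\frac{i\kappa}2I+2S_\alpha^\alpha
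=-\frac{i\kappa}2I+2\,\partial_\alpha\sigma^\alpha+\sigma^\alpha\partial_\alpha\ln G.
\]
The zero order term of (\ref{W}) is thus
\[
-\frac i4\,\sigma^\alpha\sigma_\beta S_\alpha^\beta
+\frac i4\,\sigma^\alpha\partial_\alpha\ln G
=-\frac\kappa8\,I-\frac i2\,\partial_\alpha\sigma^\alpha,
\]
which means that $W_\sub=-\frac\kappa8\,I$.

\subsection{Part 3: conclusion}

The differential operators $A$ and $W$ share their principal symbol, so $A-W$
is multiplication by the matrix $V:=A_\sub-W_\sub=A_\sub+\frac\kappa8I$. Now
$A_\sub$ is a multiple of $I$ exactly when $V$ is. By (\ref{bDirac}), $b=0$
exactly when $\tr V=0$. Both conditions hold everywhere if and only if $V=0$,
that is, $A=W$.~$\square$

\section{Unmollified spectral asymptotics}
\label{unmollified}

For completeness we return to the general system and recover the unmollified
formulae of \cite{CDV}. The argument is the classical one, compare
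\cite{DG,SV} and \cite[Section 29.1]{Hormander}.

Let $\Phi_j^t$ be the Hamiltonian flow of $h_j$. For $j>0$ and $t>0$, we say
that $(y,\eta)$ starts a \emph{loop} of length $t$ if $\Phi_j^t(y,\eta)$ lies
over $y$, and that it is \emph{periodic} if $\Phi_j^t(y,\eta)=(y,\eta)$. Let
$\mathbf T$ be the infimum of the lengths of loops.

\begin{theorem}
(i) In Theorem~\ref{asymptotics} one can take $\delta=\mathbf T$.

(ii) If the covectors starting loops form a null set in $T_y^*M$, then
\[
e(\lambda,y,y)=a(y)\,\lambda^n+b(y)\,\lambda^{n-1}+o(\lambda^{n-1}).
\]

(iii) If the periodic points form a null set in $T^*M$, then
\[
N(\lambda)=\lambda^n\int_Ma\,dx+\lambda^{n-1}\int_Mb\,dx+o(\lambda^{n-1}).
\]
\end{theorem}

\emph{Proof\ }
At any point $(t,x,y;\tau,\xi,-\eta)$ of the wave front set of the kernel of
$U(t)$ we have, for some $j$,
\begin{equation}
\label{WF}
(x,\xi)=\Phi_j^t(y,\eta),\qquad\tau=-h_j(y,\eta).
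\end{equation}
For small $t$ this follows from Lemma~\ref{Lax}. For other $t$ use
$U(t_1+\ldots+t_r)=U(t_1)\cdots U(t_r)$. The variables dual to $t_1,\ldots,t_r$
must coincide, so $j$ is the same in all factors. Only $\tau<0$, that is
$j>0$, matters as $\lambda\to+\infty$. Thus a part of $\hat\rho$ supported in
$0<|t|<\mathbf T$ contributes $O(\lambda^{-\infty})$ to (\ref{density}), which
proves (i).

From now on let $\rho$ be positive and even. We use the following Tauberian
theorem \cite[Theorem B.5.1]{SV}. Let $E$ be nondecreasing, polynomially
bounded and zero for $\lambda\le0$. If $E'*\rho=O(\lambda^{n-1})$, and
$E'*\gamma=o(\lambda^{n-1})$ for all $\hat\gamma\in C_0^\infty(0,+\infty)$,
then $E=E*\rho+o(\lambda^{n-1})$. So for (ii) it suffices to fix such a
$\gamma$ and show that the kernel of $\gamma(\lambda-A)$ at $(y,y)$ has trace
$o(\lambda^{n-1})$.

Let $Q$ be a scalar classical pseudodifferential operator of order zero with
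principal symbol $Q_0$. The proof of Lemma~\ref{Lax} applies equally to the
initial data $Qw_\xi$. Applying $Q^*$ as in (\ref{action}), we obtain
(\ref{key}) for $Q^*U(t)Q$, now with $f_{j,0}(0,\xi)=m_j|Q_0|^2$. The proof of
Lemma~\ref{Fourier} then gives the leading term of
$\sum_k\rho(\lambda-\lambda_k)\|Q^*v_k(y)\|^2$. Since $|\gamma|$ is dominated
by a sum of integer translates of $\rho$ with rapidly decreasing coefficients,
we get
\begin{equation}
\label{small}
\sum_k|\gamma(\lambda-\lambda_k)|\,\|Q^*v_k(y)\|^2
\le C_\gamma\,\lambda^{n-1}\sum_{j>0}\int_{\Sigma_j}|Q_0|^2\,d\omega
+o(\lambda^{n-1}),
\end{equation}
uniformly in $y$, with $C_\gamma$ independent of $Q$.

The covectors at $y$ which start loops of length in
$\operatorname{supp}\hat\gamma$ form a closed conic null set. Given
$\varepsilon>0$, choose $Q$ microlocally equal to the identity near this set
and such that the sum of integrals in (\ref{small}) is less than
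$\varepsilon^2$. By (\ref{WF}), the kernel of $\gamma(\lambda-A)(I-Q)$ at
$(y,y)$ is $O(\lambda^{-\infty})$. By the Cauchy--Schwarz inequality and
(\ref{small}), applied to $Q$ and to $I$, the kernel of $\gamma(\lambda-A)Q$ at
$(y,y)$ is at most $C\varepsilon\lambda^{n-1}$ for large $\lambda$, with $C$
independent of $\varepsilon$. This proves (ii).

For (iii), integrate over $y\in M$ throughout. The integration imposes
$\xi=\eta$ in (\ref{WF}), so $Q$ need only equal the identity near the periodic
points with a period in $\operatorname{supp}\hat\gamma$.~$\square$

\section{Bibliographic review}
\label{review}

Two-term asymptotics for first order systems were studied by Ivrii, Rozenblyum
and Safarov in the 1980s; this history is told in \cite{CDV}. The explicit
coefficient for simple eigenvalues and Theorem~\ref{main} are due to Chervova,
Downes and Vassiliev \cite{CDV}, whose paper was published in two parts
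\cite{CDV1,CDV2}. They construct the propagator globally in time, compute its
principal symbols and its subprincipal symbols at $t=0$, and then pass to the
Dirac operator through the torsion of a teleparallel connection. The final
comparison of $A$ with $W$ in Section~\ref{dirac} is theirs.

The closest work to ours is that of Avetisyan, Sj\"ostrand and Vassiliev
\cite{ASV}. From them we take the idea that, once the expansion is known to
exist, its coefficient can be identified by a purely pseudodifferential
calculation. They quote the existence of the expansion and calculate with the
resolvent, whose symbol Ivrii \cite{Ivrii} had already used for this purpose.
Their route requires a suitable combination of four powers of resolvents,
parameter-dependent symbol estimates, a comparison of mollified and unmollified
spectral sums, and a limit in the argument of the spectral parameter to isolate
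the positive spectrum. The algebra in Section~\ref{powers} is the polynomial
counterpart of their resolvent formula, and the divided differences in it are
familiar from matrix perturbation theory. What we add is the comparison with
$A^k$ \emph{before} integration in $\xi$. At that stage there is no convergence
problem, and interpolation separates the eigenvalues of $A_1$, so none of the
analytic steps just listed is needed.

Li and Strohmaier \cite{LS} reproved Theorem~\ref{main} and extended it to
operators of Dirac type in all dimensions. They too start from the existence of
the expansion. They then relate its coefficients to heat invariants and
Wodzicki residues, and evaluate these by the Bochner--Weitzenb\"ock technique
or by the residue calculus. Formula (\ref{bDirac}) appears in \cite{CDV} in
terms of torsion, and it is also a special case of results in \cite{LS} and,
earlier, \cite{BG}. Pseudodifferential projections provide another approach to
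the spectral asymptotics of systems \cite{CV}.

Lemma~\ref{Lax} goes back to Lax \cite{Lax}, and the Fourier analysis of
Section~\ref{integrate} is standard \cite{DG,Hormander}. The survey
\cite[Section 10.2]{AFV} asks for the second coefficient when the eigenvalues
have constant multiplicity. Formula (\ref{b}) covers this case.

\appendix

\section{Formula (\ref{b}) in terms of eigenvectors}
\label{dictionary}

Suppose that all $m_j=1$, and let $v^{(j)}$ be local normalised eigenvectors of
$A_1$. Following \cite{CDV}, put
$\{X,Y,Z\}:=X_{x^\alpha}YZ_{\xi_\alpha}-X_{\xi_\alpha}YZ_{x^\alpha}$ and
$\{X,Z\}:=\{X,I,Z\}$. For any first order derivative $\partial$ the number
$[v^{(j)}]^*\partial v^{(j)}$ is imaginary, and
$P_l\,\partial v^{(j)}=(h_j-h_l)^{-1}P_l(\partial A_1)v^{(j)}$ for $l\ne j$.
Hence
\[
\{[v^{(j)}]^*,P_j,v^{(j)}\}=0,
\qquad
\{[v^{(j)}]^*,P_l,v^{(j)}\}=-\frac{2i\,c_{jl}}{(h_j-h_l)^2}\quad(l\ne j).
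\]
Summing over $l$ with weights $h_l-h_j$ and with weights $1$, we find that the
integrand in (\ref{b}) equals
\[
[v^{(j)}]^*A_\sub v^{(j)}
-\frac i2\{[v^{(j)}]^*,A_1-h_j,v^{(j)}\}
+\frac i{n-1}\,h_j\{[v^{(j)}]^*,v^{(j)}\}.
\]
This is the integrand of \cite{CDV}, see also \cite[formula (1.24)]{CDV1}.

\begin{thebibliography}{99}

\bibitem{AFV}
Z.~Avetisyan, Y.-L.~Fang and D.~Vassiliev,
Spectral asymptotics for first order systems,
\emph{J. Spectr. Theory} \textbf{6} (2016), 695--715.

\bibitem{ASV}
Z.~Avetisyan, J.~Sj\"ostrand and D.~Vassiliev,
The second Weyl coefficient for a first order system,
arXiv:1801.00757.

\bibitem{BG}
T.~P.~Branson and P.~B.~Gilkey,
Residues of the eta function for an operator of Dirac type,
\emph{J. Funct. Anal.} \textbf{108} (1992), 47--87.

\bibitem{CV}
M.~Capoferri and D.~Vassiliev,
Invariant subspaces of elliptic systems II: spectral theory,
arXiv:2103.14334.

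\bibitem{CDV}
O.~Chervova, R.~Downes and D.~Vassiliev,
The spectral function of a first order system,
arXiv:1204.6567.

\bibitem{CDV1}
O.~Chervova, R.~J.~Downes and D.~Vassiliev,
The spectral function of a first order elliptic system,
\emph{J. Spectr. Theory} \textbf{3} (2013), 317--360.

\bibitem{CDV2}
O.~Chervova, R.~J.~Downes and D.~Vassiliev,
Spectral theoretic characterization of the massless Dirac operator,
\emph{J. London Math. Soc.} \textbf{89} (2014), 301--320.

\bibitem{DG}
J.~J.~Duistermaat and V.~W.~Guillemin,
The spectrum of positive elliptic operators and periodic bicharacteristics,
\emph{Invent. Math.} \textbf{29} (1975), 39--79.

\bibitem{Hormander}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators IV},
Springer, 1985.

\bibitem{Ivrii}
V.~Ivrii,
\emph{Precise spectral asymptotics for elliptic operators acting in fiberings
over manifolds with boundary},
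Lecture Notes in Mathematics 1100, Springer, 1984.

\bibitem{Lax}
P.~D.~Lax,
Asymptotic solutions of oscillatory initial value problems,
\emph{Duke Math. J.} \textbf{24} (1957), 627--646.

\bibitem{LS}
L.~Li and A.~Strohmaier,
The local counting function of operators of Dirac and Laplace type,
arXiv:1509.00198.

\bibitem{SV}
Yu.~Safarov and D.~Vassiliev,
\emph{The asymptotic distribution of eigenvalues of partial differential
operators},
Amer. Math. Soc., 1997.

\bibitem{Shubin}
M.~A.~Shubin,
\emph{Pseudodifferential operators and spectral theory},
2nd ed., Springer, 2001.

\end{thebibliography}

\end{document}
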